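\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Compactness Theorems for\\ Invariant Connections}
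\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The group actions that give Condition C}

In dimensions two and three the Yang-Mills functional satisfies the Palais-Smale Condition~C, by work of K.~Uhlenbeck \cite{Uh}, S.~Sedlacek \cite{Se} and C.~Taubes \cite{Ta2}. In higher dimensions symmetry can restore it. Extending a result of T.~Parker \cite{Pa}, J.~R\aa de \cite{Ra} proved a weak form of Condition~C for invariant connections on every bundle, provided that all orbits have codimension $\le3$. He also proved a strong form when, in addition, the symmetry group is semisimple. Here we determine exactly which actions have these two properties. Orbits of arbitrarily large codimension turn out to be allowed when the orbit space is an interval, but never when it has dimension two or more.

Throughout, a compact Lie group $H$ acts by isometries on a closed connected Riemannian manifold $X$. The cohomogeneity $m$ is the codimension of a principal orbit, and $\fh_x$ is the Lie algebra of the isotropy group $H_x$. An \emph{equivariant bundle} is a principal $G$-bundle $P\to X$, for any compact Lie group $G$, together with a lift of the action. We write $\cA^H$ and $\cG^H$ for its smooth invariant connections and gauge transformations. With an invariant inner product on $\fg$, put
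\[
\YM(A)=\frac12\int_X|F_A|^2,\qquad
\delta(A)=\sup_{\|b\|_A\le1}\int_X\ip{F_A}{d_Ab},
\]
where $b$ is an $\Ad P$-valued 1-form and $\|b\|_A^2=\|b\|_{L^2}^2+\|\nabla_Ab\|_{L^2}^2$. Thus $\delta(A)$ is the norm of $d_A^*F_A$ used in \cite{Ra}.

\begin{definition}
A sequence $A_j\in\cA^H$ is a \emph{Palais-Smale sequence} if $\YM(A_j)$ is bounded and $\delta(A_j)\to0$.
\end{definition}

\begin{definition}
Connections $A_j$ \emph{converge in energy} to $A$ if $A_j\to A$ in $L^{1,2}$ and $F_{A_j}\to F_A$ in $L^2$. \emph{Weak Condition~C} holds on $P$ if every Palais-Smale sequence has a subsequence that, after smooth gauge transformations, converges in energy to an invariant connection. \emph{Strong Condition~C} holds if the gauge transformations can be taken in $\cG^H$.
\end{definition}

The limit is automatically a weak solution of the Yang-Mills equation. R\aa de asks for more, namely convergence in the Morrey space $L^{1,2}_3\subset L^{1,2}\cap L^6$ to a smooth limit. Corollary~\ref{c2} shows that this topology cannot be kept beyond codimension three. The following example shows that smoothness cannot always be kept either.

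\begin{example}
Let $\SO(n)$, $n\ge5$, act in the standard way on $S^n$, fixing two poles, and on the bundle $S^n\times\R^n$. Off the poles this bundle is pulled back from $TS^{n-1}\oplus\R$. The pull-back of the Levi-Civita connection is Yang-Mills, with $|F|=c/\sin^2r$, where $r$ is the distance to the poles. Cut off its connection form between $r=s$ and $r=2s$. The region $r<8s$ then has energy $O(s^{n-4})$, so by \eqref{hardy} below we get a Palais-Smale sequence as $s\to0$. Its limit has unbounded curvature. Singular solutions of this kind also occur in \cite{Ga} and \cite{Pe}.
\end{example}

Our main results are the next two theorems, proved in \S5.

\begin{theorem}\label{t1}
Weak Condition~C holds on every equivariant bundle over $X$ if and only if one of the following is true:
\begin{itemize}
\item[\rm(I)] every orbit has codimension $\le3$;
\item[\rm(II)] $m=1$, no orbit has codimension $4$, and $b_1(X)=0$.
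\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Strong Condition~C holds on every equivariant bundle over $X$ if and only if {\rm(I)} or {\rm(II)} is true and
\begin{equation}\label{S}
\fh=[\fh,\fh]+\sum_{x\in X}\fh_x .
\end{equation}
In case {\rm(II)} this equality is automatic.
\end{theorem}

The sufficiency of (I) in Theorem~\ref{t1} is \cite[Theorem~1]{Ra}. The case of Theorem~\ref{t2} in which (I) holds and $\fh=[\fh,\fh]$ is \cite[Theorem~4]{Ra}. Under (I) and \eqref{S} we obtain strong Condition~C in R\aa de's sense. For instance, a circle action on $S^3$ satisfies it on all bundles exactly when it has a fixed point.

The analysis is contained in four further theorems, which concern individual bundles. The first is proved in \S2.

\begin{theorem}\label{t3}
Under {\rm(II)}, strong Condition~C holds on every equivariant bundle. The limit is smooth away from the orbits of codimension $\ge5$. It is also smooth along such an orbit $Hx$ if the unit normal sphere at $x$ carries no nonzero $H_x$-invariant $(\Ad P)_x$-valued 1-form.
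\end{theorem}

We say that a sequence \emph{concentrates} if the integral of $|F_{A_j}|^2$ over tubes of radii $s_j\to0$ around a fixed orbit stays bounded away from $0$. Such a sequence has no subsequence that converges in energy, in any gauge. The next three theorems are proved in \S3 and \S4.

\begin{theorem}\label{t4}
Let $m\ge2$ and let some orbit have codimension $\ge5$. Suppose that the subalgebra of $(\Ad P)_x$ fixed by $H_x$ is nonabelian at principal points $x$. If $P$ carries a Palais-Smale sequence with $\YM\to c$, then for every $e>0$ it carries a concentrating Palais-Smale sequence with $\YM\to c+e$.
\end{theorem}

\begin{theorem}\label{t5}
Let $H$ be connected, $m=1$ and $b_1(X)>0$, and let some orbit have codimension $\ge5$. Then the trivial $\SU(2)$-bundle with the trivial lift carries a concentrating Palais-Smale sequence.
\end{theorem}

\begin{theorem}\label{t6}
Suppose that every orbit has codimension $\le4$, or that $m=1$ and $b_1(X)=0$. Let $Hx$ have codimension $4$, and let $S$ be the round sphere that compactifies its normal space at $x$. Suppose that $P_x$, with its $H_x$-action, is the fiber over $0$ of an $H_x$-equivariant bundle over $S$ that carries a Palais-Smale sequence with positive limiting energy. Then $P$ carries a concentrating Palais-Smale sequence. This applies to the orthonormal frame bundle of $X$.
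\end{theorem}

Theorem~\ref{t6} comes from ordinary bubbling, and its proof uses grafting in the manner of Taubes \cite{Ta1}. Theorems~\ref{t4} and~\ref{t5} rest on a different mechanism, which has no energy threshold. A large abelian field solves the equation approximately outside a thin layer. Near the layer the connection is strongly irreducible, so test forms with $\|b\|_A\le1$ are too small there to detect the error.

We record two consequences, proved in \S6.

\begin{corollary}\label{c1}
Under {\rm(II)}, the infimum of $\YM$ on $\cA^H$ is attained by an invariant weak Yang-Mills connection. If $G=\SU(2)$ and every orbit of codimension $\ge5$ has odd codimension, then this minimizer, and every limit in Theorem~\ref{t3}, is smooth.
\end{corollary}

\begin{corollary}\label{c2}
Weak Condition~C with convergence in $L^{1,2}_3$ holds on every equivariant bundle if and only if {\rm(I)} is true.
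\end{corollary}

The reduction of the equation in cohomogeneity one is due to H.~Urakawa \cite{Ur}. Invariant minimizers were constructed on homogeneous spaces by N.~Koiso \cite{Ko}, and on $S^4$ by G.~Bor \cite{Bor} and by L.~Sadun and J.~Segert \cite{SS}. The work closest to Theorem~\ref{t3} is that of A.~Gastel \cite{Ga}, who minimizes within a two-function ansatz on spheres of dimension $\ge5$. There the energy controls the $L^4$ norm of the connection form. In general it does not, because of commuting directions, and we use the inequality of Appendix~A instead.

Theorems~\ref{t1} and~\ref{t2} classify actions. For an action outside (I) and (II), particular bundles may still satisfy Condition~C. We do not classify those bundles.

\section{Proof of Theorem 3}

We begin with notation used in the whole paper. By averaging, the supremum that defines $\delta(A)$ may be taken over invariant $b$. We denote an element $\xi\in\fh$ and its Killing field by the same letter. For $A\in\cA^H$, the \emph{moment map} $\mu_A(\xi)\in\Omega^0(\Ad P)$ is the connection form evaluated on the vector field that $\xi$ generates on $P$. Invariance gives
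\begin{equation}\label{mom}
d_A\mu_A(\xi)=-\iota_\xi F_A,\qquad
F_A(\xi,\eta)=[\mu_A\xi,\mu_A\eta]-\mu_A[\xi,\eta].
\end{equation}
We have $\mu_{A+a}(\xi)=\mu_A(\xi)+a(\xi)$, and $|\mu_A|$ is unchanged by $\cG^H$. At a point $x$, the restriction of $\mu_A$ to $\fh_x$ is the differential of the isotropy homomorphism $H_x\to G$.

\begin{lemma}\label{ss}
For $\xi\in[\fh,\fh]$ we have $|\mu_A(\xi)|\le C(1+|F_A|)|\xi|$ pointwise, with $C$ independent of $A$.
\end{lemma}

\begin{proof}
Let $e_i$ be a basis of $[\fh,\fh]$ and put $M^2=\sum|\mu e_i|^2$. By \eqref{mom}, $[\mu e_i,\mu e_l]=\mu[e_i,e_l]+O(|F|)$. The brackets $[e_i,e_l]$ span $[\fh,\fh]$, so
\[
M^2\le C\sum|\mu[e_i,e_l]|^2\le C\sum\ip{\mu[e_i,e_l]}{[\mu e_i,\mu e_l]}+CM|F|.
\]
By Lemma~\ref{cubic} the last sum is at most $\eps(M^2+|F|^2)+C_\eps$. Take $\eps$ small.
\end{proof}

Let $O=Hx$ be an orbit of codimension $k$. Write $K=H_x$, let $N$ be the normal space at $x$, and let $\lambda:K\to G$ be the isotropy homomorphism. Let $r$ be the distance to $O$, let $T_s=\{r<s\}$, and let $T=T_{r_0}$ with $r_0$ small. We identify $T$ with a neighborhood of the zero section in $H\times_KN$, and $P|_T$ with the restriction of $H\times_K(N\times G)$. The ball of radius $r_0$ in $N$ is the \emph{slice}. Choose a $K$-invariant splitting $\fh=\fk\oplus\fp$. Along the slice $TX=N\oplus\fp$, and the metric differs by $O(r)$ from a constant one for which the summands are orthogonal.

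An invariant connection on $T$ is the same as a $K$-invariant \emph{pair} $(\alpha,\phi)$ on the slice. Here $\alpha$ is the restriction of the connection and $\phi=\mu|_\fp$. By \eqref{mom} the curvature has components
\begin{equation}\label{curv}
\begin{gathered}
F^{NN}=d\alpha+\alpha\wedge\alpha,\qquad F^{N\fp}=d\phi+[\alpha,\phi],\\
F^{\fp\fp}(\xi,\eta)=[\phi\xi,\phi\eta]-\phi[\xi,\eta]_\fp-\mu[\xi,\eta]_\fk,
\end{gathered}
\end{equation}
where $\mu(\zeta)=\lambda_*\zeta+\alpha(\zeta)$ for $\zeta\in\fk$. Invariant 1-forms correspond to pairs in the same way. Their $L^q$ and $L^{1,2}$ norms on $T$ are equivalent to those of the pair on the slice.

If $k\ge3$, the inequalities of Kato and Hardy give
\begin{equation}\label{hardy}
\|b/r\|_{L^2(T)}\le C\|b\|_A,\qquad \|\chi b\|_A\le C\|b\|_A ,
\end{equation}
for every cutoff function $\chi(r)$ with $|\chi|+r|\chi'|$ bounded by a fixed constant. The constant $C$ does not depend on $A$.

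For the rest of this section $m=1$ and $b_1(X)=0$. Then $X$ does not fiber over a circle, so $X/H$ is an interval $[0,L]$, with arclength $t$. Let $\gamma:[0,L]\to X$ be a normal geodesic joining the two nonprincipal orbits $O_\pm$. Let $K_\pm$ be the isotropy groups at its ends and $K_0$ the isotropy group in between.

\begin{lemma}\label{mb}
Equality \eqref{S} holds. On any compact set of principal orbits, $|\mu_A|$ is bounded in terms of $\YM(A)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. A linear form on $\fh$ that vanishes on $[\fh,\fh]+\fk_-+\fk_+$ defines a closed invariant 1-form $\theta$ on $X$. Namely, $\theta(\partial_t)=0$ and $\theta(\xi)$ is the value of the linear form on $\xi$; near $O_\pm$ this form is pulled back from $O_\pm$. As $\theta$ is exact it has a zero, so the linear form vanishes. Hence $\fh=[\fh,\fh]+\fk_-+\fk_+$. The same argument on the normal sphere shows that $\fk_\pm\subset[\fh,\fh]+\fk_0$ unless $O_\pm$ has codimension $2$.

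Choose $t_1\in[L/3,2L/3]$ at which $|F_A|$ is bounded in terms of the energy. At $\gamma(t_1)$ the map $\mu_A$ is bounded on $[\fh,\fh]$ by Lemma~\ref{ss}, and on $\fk_0$ it is fixed. Suppose that $O_\pm$ has codimension $2$ and $\xi\in\fk_\pm$. Then $|\xi|\le Cr$ along $\gamma$, so \eqref{mom} shows that $|\mu_A(\xi)|$ changes between that end and $t_1$ by at most $C\int r|F_A|\,dr\le C\|F_A\|_{L^2}$. Thus $\mu_A$ is bounded at $\gamma(t_1)$. Integrating \eqref{mom} along $\gamma$ bounds it on compact subintervals.
\end{proof}

Fix $A_0\in\cA^H$ that equals the pair $(0,0)$ near $O_\pm$, and write $d_0=d_{A_0}$.

\begin{lemma}\label{bounds}
Let $A_j\in\cA^H$ have bounded energy. After passing to a subsequence and applying elements of $\cG^H$, the forms $a_j=A_j-A_0$ have the following properties.
\begin{itemize}
\item[\rm(a)] $a_j(\partial_t)$ vanishes near $O_\pm$ and converges smoothly.
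\item[\rm(b)] $a_j$ is bounded in $L^{1,2}$ on compact sets of principal orbits.
\item[\rm(c)] Near an end of codimension $\le3$, $a_j$ is bounded in $L^{1,2}$.
\item[\rm(d)] Near an end of codimension $\ge5$, the forms $\nabla_{A_0}a_j$, $a_j/r$ and $a_j\wedge a_j$ are bounded in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Trivialize $P$ along $\gamma$ by $A_0$. Parallel transport for $A_j$ is then a path $z_j(t)$ in the centralizer $Z$ of the image of $K_0$, with $z_j(0)=1$. We may assume that $z_j(L)$ converges. Choose smoothly convergent paths $w_j$ in $Z$ that equal $1$ on $[0,L/3]$ and $z_j(L)$ on $[2L/3,L]$. Then $w_jz_j^{-1}$ defines an invariant gauge transformation. It is smooth at $O_\pm$, since there it compares the radial parallel transports of $A_j$ and $A_0$. This gives (a). Part (b) follows from Lemma~\ref{mb} and the equation
\begin{equation}\label{ode}
\partial_t\mu_j(\xi)+[a_j(\partial_t),\mu_j(\xi)]=F_{A_j}(\partial_t,\xi).
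\end{equation}

Near an end of codimension $k$, write $a_j=(\alpha,\phi)$. Since $\alpha(\partial_r)=0$, the form $\alpha$ is a path $u(r)$ in the finite dimensional space of $K$-invariant $\fg$-valued 1-forms on the unit sphere of $N$, with $u(r)=O(r^2)$. The radial components of the curvature are $u'$ and $\phi'$, so
\[
\int_0^{r_0}\bigl(|u'|^2r^{k-3}+|\phi'|^2r^{k-1}\bigr)\,dr\le C .
\]
As $K$ is transitive on the sphere, the angular derivatives of $\alpha$ and $\phi$ are $O(|\alpha|/r)$ and $O(|\phi|/r)$. For $k\ne4$, Hardy's inequality gives
\begin{equation}\label{hu}
\|\alpha\|_{L^{1,2}}^2+\|\alpha/r\|_{L^2}^2\le C\int_0^{r_0}|u'|^2r^{k-3}dr+C|u(r_0)|^2 ;
\end{equation}
for $k\le3$ it uses the vanishing of $u$ at $0$. For $k\ge5$ it also gives
\begin{equation}\label{hp}
\|\phi\|_{L^{1,2}}^2+\|\phi/r\|_{L^2}^2\le C\int_0^{r_0}|\phi'|^2r^{k-1}dr+C|\phi(r_0)|^2 .
\end{equation}
The boundary terms are bounded by (b). This proves (d), because $a_j\wedge a_j=F_{A_j}-F_{A_0}-d_0a_j$. If $k\le3$, then $\alpha$ and the radial function $|\phi|$ are bounded in $L^{1,2}\subset L^6$ on the slice. Hence $d\phi=F^{N\fp}-[\alpha,\phi]$ is bounded in $L^2$, which proves (c).
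\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $A_j$ be a Palais-Smale sequence in the gauge of Lemma~\ref{bounds}, and write $F_j=F_{A_j}$. We may assume that $a_j\to a$ weakly in $L^{1,2}(X)$, strongly in $L^2$, and uniformly on compact sets of principal orbits. Put $A=A_0+a$. Then $F_j\to F_A$ weakly in $L^2$.

\emph{Step 1: away from the orbits of codimension $\ge5$.} Let $\chi\ge0$ be an invariant cutoff function supported away from these orbits, and put $e_j=a_j-a$. The slices involved have dimension $\le3$, so $e_j\to0$ in $L^4$ on the support of $\chi$. Hence $\|\chi e_j\|_{A_j}$ is bounded, and on that support
\[
F_j=F_A+d_0e_j+o(1),\qquad d_{A_j}(\chi e_j)=\chi\,d_0e_j+o(1)
\]
in $L^2$. Testing with $\chi e_j$ gives $\int\chi|d_0e_j|^2\to0$. So $F_j\to F_A$ in $L^2$ away from these orbits. We also get $L^{1,2}$ convergence of $a_j$ there. On the principal orbits this follows from \eqref{ode}. At an end of codimension $\le3$, apply \eqref{hu} to $a_i-a_j=(\alpha,\phi)$, and note that $u'$ and $d\phi$ are components of $d_0(a_i-a_j)$.

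\emph{Step 2: an end of codimension $k\ge5$.} Write $\fk=\fk_0\oplus\fm$, invariantly under $K_0$. Let $A_c$ be the invariant connection on $T\setminus O$ that agrees with $A_0$ in the radial direction and whose moment map along $\gamma$ vanishes on $\fm\oplus\fp$. It is a pair $(\alpha_c,0)$ with $\alpha_c$ pulled back from the sphere. Thus $A_c-A_0=O(1/r)$, and its derivative and the curvature $F_c$ are $O(r^{-2})$. Put $b_j=A_j-A_c$. Since $r^{-2}\in L^2(T)$, Lemma~\ref{bounds}(d) shows that $b_j\in L^{1,2}(T)$, and that $b_j/r$ and $\nabla_{A_j}b_j$ are bounded in $L^2(T)$. Here we use that the tensor $[a_j(\cdot),a_j(\cdot)]$ is the 2-form $a_j\wedge a_j$.

Drop the index $j$ on $b_j$ and $F_j$ for a moment, and put $Q=b\wedge b$. Then $d_{A_j}b=F-F_c+Q$, and $Q$ has no radial component. By \eqref{mom}, the part of $F$ tangent to the orbits is
\[
Q+\Lambda b+F_c,\qquad\text{where }(\Lambda b)(\xi,\eta)=-b([\xi,\eta])\ \text{ for }\xi,\eta\in\fm\oplus\fp .
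\]
The Killing fields from $\fm$ and from $\fp$ are uniformly transverse, with lengths comparable to $r$ and $1$ respectively, and $[\fm,\fm]\subset\fk$. So in an orthonormal frame $\Lambda$ has scalar coefficients of size $O(1/r)$. Therefore $\ip{\Lambda b}{Q}$ is a sum of terms $O(1/r)\ip{X_1}{[X_2,X_3]}$, where the $X_i$ are components of $b$. Lemma~\ref{cubic}, applied to the elements $rX_i$, gives
\[
|\ip{\Lambda b}{Q}|\le\eps|Q|^2+\eps|b|^2/r^2+C_\eps r^{-4}.
\]
Consequently, for small $\eps$,
\begin{align*}
\ip{F}{d_{A_j}b}&=|F|^2-\ip{F}{F_c}+|Q|^2+\ip{\Lambda b}{Q}+\ip{F_c}{Q}\\
&\ge\tfrac12|F|^2-\eps|b|^2/r^2-C_\eps r^{-4}.
\end{align*}

Let $\chi_s$ equal $1$ on $T_s$ and vanish outside $T_{2s}$, with $|d\chi_s|\le C/s$. The norms $\|\chi_sb_j\|_{A_j}$ are bounded uniformly in $j$ and $s$. Testing with $\chi_sb_j$ gives
\[
\int_{T_s}|F_j|^2\le C\delta(A_j)+C\eps+C_\eps s^{k-4}+C\|F_j\|_{L^2(T_{2s}\setminus T_s)} .
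\]
Let $j\to\infty$, using Step 1 for the last term. Then let $s\to0$, and finally $\eps\to0$. We find $\lim_{s\to0}\limsup_j\int_{T_s}|F_j|^2=0$. Hence $F_j\to F_A$ in $L^2(X)$. In particular the radial components converge, so \eqref{hu} and \eqref{hp}, applied to $a_i-a_j$, give convergence in $L^{1,2}(T)$. This proves strong Condition~C.

\emph{Step 3: regularity.} On the principal orbits $a(\partial_t)$ is smooth, and the other components solve a second order ordinary differential equation with smooth coefficients. So $A$ is smooth there. Near an end, \eqref{curv} defines a $K$-invariant functional of arbitrary pairs on the slice. By averaging, $a=(\alpha,\phi)$ is a weak critical point of it.

Let $k\le3$. On a small ball $\alpha$ is small in the scale invariant $L^{1,2}$ norm. The implicit function theorem, applied to $K$-equivariant maps, gives an equivariant gauge transformation $g\in L^{2,2}\subset C^0$ after which $d^*\alpha=0$. The equations are then elliptic and subcritical, so the transformed pair is smooth. A smooth equivariant $g'$ restores the condition $\alpha(\partial_r)=0$. The product $g'g$ is continuous and constant along rays, hence constant. So $a$ was smooth.

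Let $k\ge5$, and suppose that the sphere has no nonzero invariant form. Then $\alpha=0$. Put $y(r)=1+|a|^2$. By \eqref{curv},
\[
F_A=d\phi+a\wedge a+O(\sqrt y),\qquad d_Aa=d\phi+2\,a\wedge a+O(\sqrt y).
\]
The terms $d\phi$ and $a\wedge a$ have types $N\fp$ and $\fp\fp$, which are nearly orthogonal for small $r$. Hence $\ip{F_A}{d_Aa}\ge-Cy$. Integrate this over $T_r$ and use the Yang-Mills equation. There is no boundary term at $O$, since $|F_A||a|/r$ is integrable. On $\partial T_r$ we have $\ip{\iota_{\partial_r}F_A}{a}=y'/2+O(y)$. Therefore
\[
y'(r)\ge-Cy(r)-Cr^{1-k}\int_0^ry(s)s^{k-1}ds .
\]
If $y\le Cr^{-p}$ with $1\le p<k$, then integration from $r$ to a fixed small radius gives $y\le Cr^{1-p}$. Finite energy gives the starting value $p=k-2$, so $\phi$ is bounded. It is a weak solution of a strongly elliptic system in divergence form, with smooth principal part and with lower order terms that are polynomial in $\phi$ and affine in $d\phi$. Hence it is smooth.
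\end{proof}

\section{Proofs of Theorem 4 and Theorem 5}

In this section $O$ is an orbit of codimension $k\ge5$, and we keep the notation for its tube.

\begin{proof}[Proof of Theorem \ref{t4}]
Let $v\in N$ be a unit vector with principal isotropy group $K_0$. By hypothesis the subalgebra of $\fg$ fixed by $\lambda(K_0)$ contains a copy of $\su(2)$. Let $\fg'$ be the orthogonal complement in $\fg$ of the centralizer of this $\su(2)$. It contains $\su(2)$ and is preserved by $\su(2)$ and by $\lambda(K_0)$.

\emph{Step 1: a model on $\R^m$.} Take a line bundle of degree one on $\R^2/\Z^2$ with a connection of constant curvature. Its direct sum with its dual is trivial as an $\SU(2)$-bundle. In a global trivialization we get a periodic $\su(2)$-valued 1-form $\omega$ on $\R^2$ with curvature $\tau\,dz_1\wedge dz_2$, where $\tau\ne0$ is parallel. We regard $\omega$ as a form on $\R^m$.

Let $\omega_*$ be a cutoff of $\tau_1dz_1+\tau_2dz_2$ supported in the ball $|z|<1/4$, where $\tau_1,\tau_2$ generate $\su(2)$. Its curvature and the covariant derivatives of its curvature generate $\su(2)$. So no nonzero $\fg'$-valued function on the ball is parallel, and Rellich's lemma gives $\int|w|^2\le C\int|\nabla_{\omega_*}w|^2$ on the ball for $\fg'$-valued $w$.

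For a large integer $n$ put
\[
\omega_n=\chi_n\omega+\sum_{p\in\Z^m,\ |p|_\infty=n+1}\omega_*(\,\cdot-p).
\]
Here $\chi_n=1$ for $|z|_\infty\le n-1$ and $\chi_n=0$ for $|z|_\infty\ge n$, with derivatives bounded uniformly in $n$. Let $\Sigma_n$ be the cube $|z|_\infty\le n+2$, and let $L_n\subset\Sigma_n$ be the layer $|z|_\infty\ge n-1$. For $\fg'$-valued $w$ we claim that
\begin{equation}\label{pin}
\int_{L_n}|w|^2\le C\int_{\Sigma_n}|\nabla_{\omega_n}w|^2,\qquad
\int_{\Sigma_n}|w|^2\le Cn^2\int_{\Sigma_n}|\nabla_{\omega_n}w|^2 .
\end{equation}
Indeed, the boxes $\Sigma_n\cap\{|z-p|_\infty\le3\}$ cover $L_n$ with bounded overlap. On each box, combine the inequality on the ball around $p$ with the Poincar\'e and Kato inequalities for $|w|$. This gives the first estimate. The second follows from it by integrating $d|w|$ along coordinate lines.

\emph{Step 2: transplanting the model.} Identify the normal space of $Kv$ at $v$ in $N$ with $\R^m$. For $y$ in a fixed small cube and small $t>0$, the points $t(v+y)$ form a section for the action on an invariant set $U_t\subset T_{2t}$, and all have isotropy group $K_0$. We regard $y$ as an invariant map $U_t\to\R^m$. On the slice it is a fixed submersion composed with dilation by $1/t$. Therefore the singular values of $dy$ are comparable to $1/t$, and $|\nabla dy|\le C/t^2$. The integral of a nonnegative invariant function over $U_t$ is comparable to $t^k$ times its integral over the section with respect to $dy$.

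Let $\Gamma$ be the connection on $U_t$ pulled back from the canonical connection on $H\times_{K_0}G\to H/K_0$. It is trivial along the section. The elements of $\su(2)$ define $\Gamma$-parallel invariant sections of $\Ad P$, and $\fg'$ defines a parallel subbundle. Fix $B\in\cA^H$ and write $B=\Gamma+\beta$ on $U_t$. Then $|\beta|\le C/t$, because the two moment maps are bounded and every unit vector tangent to an orbit in $U_t$ is the value of some $\xi\in\fh$ of norm $\le C/t$. Until the last sentence of the proof, constants may depend on $B$ but not on $n$ or $t$, unless we say otherwise.

Put
\[
\eps=n^{-1/m},\quad \ell=\eps/n,\quad \rho=t\ell,\quad z=y/\ell,\qquad
a=z^*\omega_n,\quad f=z^*F_{\omega_n},
\]
and let $A=B+a$. The set $\{z\in\Sigma_n\}$ has volume comparable to $V=t^k\eps^m$. On it $|a|\le C/\rho$ and $|f|\le C/\rho^2$, and off the layer $|f|\ge c/\rho^2$. Thus $\|f\|_{L^2}^2$ is comparable to
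\[
V/\rho^4=t^{k-4}n^3\eps^{-4}.
\]
Since $k>4$, we can choose $t=t(n)$ with $\|f\|_{L^2}^2=2e$, and then $t\to0$ as $n\to\infty$. We have
\[
F_A=F_B+f+[\beta\wedge a],\qquad
\|[\beta\wedge a]\|_{L^2}\le CV^{1/2}/(t\rho)\le C\ell .
\]
So $\YM(A)\to\YM(B)+e$ and $\frac12\int_{T_{2t}}|F_A|^2\to e$.

\emph{Step 3: the gradient.} Let $b$ be invariant with $\|b\|_A\le1$. We pair $d_Ab$ with the three terms of $F_A$. The third contributes $O(\ell)$. For the first, split $b$ by a cutoff that equals $1$ on $T_{2t}$ and $0$ outside $T_{4t}$. As $A=B$ outside $T_{2t}$, \eqref{hardy} gives
\[
\Bigl|\int\ip{F_B}{d_Ab}\Bigr|\le C_0\,\delta(B)+C_0\|F_B\|_{L^2(T_{4t})},
\]
with $C_0$ independent of $B$.

For the second, let $b'$ be the $\fg'$-component of $b$ on $U_t$. By \eqref{hardy} we have $\|[\beta,b]\|_{L^2(U_t)}\le C$, so $\|\nabla_{\Gamma+a}b'\|_{L^2(U_t)}\le C$. Apply \eqref{pin} to the components of $b'$ along the section, taken in a fixed smooth frame of $TX$ near $x$. A unit step in $z$ has length comparable to $\rho$, so
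\[
\|b'\|_{L^2(z\in L_n)}\le C\rho,\qquad \|b'\|_{L^2(z\in\Sigma_n)}\le Cn\rho .
\]
Since $f$ has values in $\su(2)$, only $b'$ enters the pairing:
\[
\int\ip{f}{d_Ab}=\int\ip{d_{\Gamma+a}^*f}{b'}+\int\ip{f}{[\beta\wedge b']}.
\]
Off the layer, $f=\tau\,dz_1\wedge dz_2$ with $\tau$ parallel, and $|\nabla(dz_1\wedge dz_2)|\le C/(t\rho^2)$. So the total integrand is at most $C|b'|/(t\rho^2)$ there. On the layer, which has volume $O(V/n)$, it is at most $C|b'|/\rho^3$. Hence
\[
\Bigl|\int\ip{f}{d_Ab}\Bigr|\le C\frac{V^{1/2}\,n\rho}{t\rho^2}+C\frac{(V/n)^{1/2}\rho}{\rho^3}\le C(\eps+n^{-1/2}).
\]
We conclude that $\limsup_{n\to\infty}\delta(A)\le C_0\delta(B)$. The theorem follows on letting $B$ run through the given Palais-Smale sequence and taking $n$ large enough for each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\theta\ne0$ be a harmonic 1-form. It is invariant because $H$ is connected. Its normal component is constant on each principal orbit. This orbit bounds a tube around $O$, so the normal component vanishes by the divergence theorem. For $\xi\in\fh$ the function $\theta(\xi)$ is constant, since $\theta$ is closed and invariant. Hence there is a $\xi$ with $\theta(\xi)=1$.

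Let $\tau_1,\tau_2,\tau_3$ be an orthonormal basis of $\su(2)$. Let $\zeta$ be a smooth function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\chi(r)$ equal $1$ for $r\le r_0/2$ and $0$ for $r\ge r_0$. For small $\rho>0$ put $\ell=\rho^{5/4}$ and $M=\rho^{1-k/2}$, and define
\[
\Phi=M\,\zeta\Bigl(\frac{r-\rho}{\ell}\Bigr)\Bigl(1-\chi(r)\frac{\rho^{k-2}}{r^{k-2}}\Bigr),\qquad
\Psi=\frac1\ell\,\zeta\Bigl(\frac{\rho-r}{\ell}\Bigr),\qquad
A=(\Phi\tau_3+\Psi\tau_1)\,\theta .
\]
This is a smooth invariant connection, with $F_A=d\Phi\wedge\theta\,\tau_3+d\Psi\wedge\theta\,\tau_1$. The second term has energy $O(\rho^{k-1}\ell^{-3})=O(\rho^{k-19/4})$, which tends to $0$. On the layer $L_\rho=\{\rho\le r\le\rho+\ell\}$ we have $|\Phi'|\le CM/\rho$ and $|\Phi''|\le CM/(\rho\ell)$. The first term has energy comparable to $M^2\rho^{k-2}=1$, and a fixed fraction of it lies in $T_{2\rho}$. It remains to show that $\delta(A)\to0$ as $\rho\to0$.

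Let $b$ be invariant with $\|b\|_A\le1$, and put $\beta=\ip{b}{\tau_3}$. Since $\Psi=0$ on the support of $\Phi$,
\[
\int\ip{F_A}{d_Ab}=\int\ip{d^*(d\Phi\wedge\theta)}{\beta}+o(1).
\]
Differentiating $\theta(\partial_r)=0$ shows that the Hessian of $r$, contracted with $\theta$, is bounded. It follows that
\[
d^*(d\Phi\wedge\theta)=-\Bigl(\Phi''+\frac{k-1}{r}\Phi'\Bigr)\theta+O(|\Phi'|).
\]
By \eqref{hardy} the error term contributes at most $C\|r\Phi'\|_{L^2}\le C\rho$. The main term vanishes except on $L_\rho$ and on $r_0/2\le r\le r_0$. On the latter set it is $O(\rho^{k/2-1})$.

On the shell $\rho-2\ell\le r\le\rho-\ell$ we have $A(\xi)=\tau_1/\ell$. Invariance of $b$ gives $(\nabla_A)_\xi b=[\tau_1,b]/\ell+O(|b|)$ there, so $|\beta|\le C\ell(|\nabla_Ab|+|b|)$ on the shell. Moreover $|\nabla_{\partial_r}\beta|\le|\nabla_Ab|$, because $A(\partial_r)=0$. Radial integration yields $\|\beta\|_{L^2(L_\rho)}\le C\ell$. Thus the layer contributes at most
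\[
C\frac{M}{\rho\ell}\,(\ell\rho^{k-1})^{1/2}\,\ell=C(\ell/\rho)^{1/2}\to0. \qedhere
\]
\end{proof}

\section{Proof of Theorem 6}

We need a Palais-Smale sequence to graft onto.

\begin{lemma}\label{min}
Suppose that every orbit has codimension $\le4$, or that $m=1$ and $b_1(X)=0$. Then on any equivariant bundle, every minimizing sequence $A_j\in\cA^H$ is a Palais-Smale sequence.
\end{lemma}

\begin{proof}
Consider invariant $b$ with $\|b\|_{A_j}\le1$ that vanish within distance $s$ of the orbits of codimension $\ge5$. Kato's inequality and the Sobolev inequality on slices of dimension $\le4$ give $\|b\|_{L^4}\le C_s$. Hence, for $|\tau|\le1$,
\[
\YM(A_j+\tau b)\le\YM(A_j)+\tau\int\ip{F_{A_j}}{d_{A_j}b}+C_s\tau^2 .
\]
As $A_j$ is minimizing, the integral tends to $0$ uniformly in such $b$. By \eqref{hardy}, it now suffices to show that $\lim_{s\to0}\limsup_j\int_{T_s}|F_{A_j}|^2=0$ at each orbit of codimension $\ge5$. In that case $m=1$ and $b_1(X)=0$, and we may pass to a subsequence as in Lemma~\ref{bounds}.

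Fix a large integer $I$. For each $j$, one of the shells $2^{-i-1}\le r\le2^{-i}$, $I\le i<2I$, contributes at most $C/I$ to the squared norms in Lemma~\ref{bounds}(d). Multiply $a_j$ by a cutoff that is $0$ inside this shell and $1$ outside it. The new connection has energy at most $C/I$ in $T_{2^{-i}}$ and agrees with $A_j$ elsewhere. By minimality, $\limsup_j\int_{T_s}|F_{A_j}|^2\le C/I$ for $s=2^{-2I}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
Let $O=Hx$, and let $P_S$ be the given bundle over $S=N\cup\{\infty\}$. Trivialize it over $N$ and over $S\setminus\{0\}$ by radial parallel transport for some invariant connection. Then $K$ acts in the two trivializations through $\lambda$ and through a homomorphism $\lambda'$, and the transition function $u:N\setminus\{0\}\to G$ is constant on rays. Let $P'$ be the equivariant bundle that equals $P$ over $X\setminus O$ and is modeled on $\lambda'$ over $T$, the two being glued by $u$.

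Let $B$ be an invariant connection on $P_S$, with connection forms $\alpha$ and $\alpha'$ in the two trivializations. Their pull-backs $\alpha_\rho$ and $\alpha'_\rho$ under dilation by $1/\rho$ are still related by $u$. So the pair $(\alpha_\rho,0)$ on $P|_T$ agrees off $O$ with the pair $(\alpha'_\rho,0)$ on $P'$. As $\rho\to0$, $\alpha'_\rho\to0$ in $C^1$ on compact subsets of $N\setminus\{0\}$.

Let $B'$ be an invariant connection on $P'$. For small $s$, define $A\in\cA^H$ on $P$ to be $(\alpha_\rho,0)$ on $T_{2s}$ and $B'$ outside $T_{4s}$, interpolating with a cutoff in between. If $\rho$ is small enough, then $|F_A|\le C(B')/s$ on the shell $s\le r\le8s$. The $L^2$ norm of $F_A$ on this shell is therefore at most $C(B')s$.

On $T_{2s}$ we have $F^{NN}=F_{\alpha_\rho}$ and $F^{N\fp}=0$ by \eqref{curv}. Also $|F^{\fp\fp}|\le C(B)$, since the moment map of $B$ is bounded on $S$. Let $b$ be invariant and supported in $T_{2s}$, and let $\beta$ be its restriction to the slice. The metric and volume density are constant up to $O(r)$, so
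\[
\int_X\ip{F_A}{d_Ab}=\operatorname{vol}(O)\int_N\ip{F_{\alpha_\rho}}{d_{\alpha_\rho}\beta}+O\bigl(C(B)\,s\,\|b\|_A\bigr).
\]
The integral over $N$ is conformally invariant. Transferring it to $S$ bounds it by
\[
C\delta(B)\bigl(\|\nabla_{\alpha_\rho}\beta\|_{L^2(N)}+\|\beta/r\|_{L^2(N)}\bigr)\le C\delta(B)\|b\|_A,
\]
with $C$ independent of $\rho$ and $B$.

A general invariant $b$ splits into three parts, supported in $T_{2s}$, in the shell, and outside $T_{4s}$. By \eqref{hardy},
\[
\delta(A)\le C\bigl(\delta(B)+\delta(B')\bigr)+C(B,B')\,s .
\]
As $\rho\to0$ and then $s\to0$, the energy of $A$ in $T_s$ tends to $\operatorname{vol}(O)\YM(B)$, and its energy outside $T_s$ tends to $\YM(B')$. Let $B$ run through the given sequence on $P_S$, and let $B'$ run through a Palais-Smale sequence on $P'$, which exists by Lemma~\ref{min}. Choosing $s$ and then $\rho$ small for each term gives a concentrating Palais-Smale sequence on $P$.

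If $P$ is the frame bundle of $X$, take for $P_S$ the frame bundle of $TS\oplus(S\times\fp)$. The Levi-Civita connection on $TS$ and the trivial connection on $S\times\fp$ give a nonflat invariant Yang-Mills connection, which is a constant Palais-Smale sequence.
\end{proof}

\section{Proofs of Theorem 1 and Theorem 2}

Counterexamples for the identity component $H^0$ extend to $H$ as follows. If $E$ is an $H^0$-equivariant Hermitian vector bundle, then $\bigoplus_{h\in H/H^0}h_*E$ is $H$-equivariant. An $H^0$-invariant connection $A$ on $E$ induces an $H$-invariant block diagonal connection $\tilde A$. Its energy is a fixed multiple of that of $A$. Only the diagonal blocks of a test form pair with its curvature, so $\delta(\tilde A)\le C\delta(A)$. Finally, $|F_{\tilde A}|\ge|F_A|$ and $|\mu_{\tilde A}|\ge|\mu_A|$.

\begin{proof}[Proof of Theorem \ref{t1}]
Under (I), by \cite[Theorem~1]{Ra} every Palais-Smale sequence has a subsequence that, after smooth gauge transformations, converges in $L^{1,2}_3$ to a smooth invariant Yang-Mills connection. This implies convergence in energy. Under (II) we apply Theorem~\ref{t3}.

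Suppose that neither (I) nor (II) holds. If some orbit has codimension $\ge5$ and $m\ge2$, apply Theorem~\ref{t4} to the trivial connection on the trivial $\SU(2)$-bundle with the trivial lift. If some orbit has codimension $\ge5$, $m=1$ and $b_1(X)>0$, apply Theorem~\ref{t5} to $H^0$ and extend to $H$ as above. In all remaining cases there is an orbit of codimension $4$, and either all orbits have codimension $\le4$, or $m=1$ and $b_1(X)=0$. Then Theorem~\ref{t6} applies to the frame bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, sufficiency]
Case (II) is covered by Theorem~\ref{t3} and Lemma~\ref{mb}. Assume (I) and \eqref{S}. By \cite[Theorem~2]{Ra}, strong Condition~C holds in $L^{1,2}_3$ if the gauge equivalence class of each Yang-Mills connection $A$ has only finitely many preimages in $\cA^H/\cG^H$.

Fix $A\in\cA^H$. Let $\widehat\Gamma_A$ be the compact Lie group of pairs consisting of an element $h\in H$ and a bundle map that covers $h$ and preserves $A$. Let $\Gamma_A$ be the kernel of $\widehat\Gamma_A\to H$. By \cite[Proposition~3.1]{Ra}, the preimages correspond to the $\Gamma_A$-conjugacy classes of those splittings $\sigma:H\to\widehat\Gamma_A$ that are gauge equivalent to the given lift.

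Let $\mu^\sigma$ be the moment map of $A$ for such a splitting. It is bounded on $[\fh,\fh]$, uniformly in $\sigma$, by Lemma~\ref{ss}. For $\xi\in\fh_x$ the number $|\mu^\sigma(\xi)(x)|$ does not depend on $\sigma$, and by \eqref{mom} neither does $d_A\mu^\sigma(\xi)$. So \eqref{S} shows that $\mu^\sigma$ is bounded uniformly in $\sigma$. The vector field $\sigma_*\xi$ on $P$ is the horizontal lift of $\xi$ plus the vertical field $\mu^\sigma(\xi)$. Hence the differentials of the splittings are uniformly bounded, and the splittings form a precompact subset of $\operatorname{Hom}(H,\widehat\Gamma_A)$ in the uniform topology. Conjugacy classes of homomorphisms between compact Lie groups are open in this topology \cite[Lemma~B.3]{Ra}. So the splittings lie in finitely many $\widehat\Gamma_A$-conjugacy classes.

Suppose that two splittings $\sigma$ and $\sigma'$ are conjugate by an element of $\widehat\Gamma_A$. Write this element as $g\,\sigma(h)$ with $g\in\Gamma_A$. Projecting to $H$ shows that $h$ is central, so $\sigma'=g\sigma g^{-1}$. Thus there are only finitely many $\Gamma_A$-conjugacy classes.
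\end{proof}

\begin{proof}[Necessity]
By Theorem~\ref{t1}, (I) or (II) holds, so $m\le3$. Suppose that \eqref{S} fails. By the construction at the start of this section we may assume that $H$ is connected. The identity components of the isotropy groups generate a proper subtorus of $H/[H,H]$, so some nontrivial character $\chi$ of $H$ is trivial on all of them. There are finitely many orbit types, so after replacing $\chi$ by a power it is trivial on every isotropy group.

Fix $j\ge1$. For each orbit there is a smooth function $f:X\to\C$ that does not vanish on it and satisfies $f(hx)=\chi(h)^jf(x)$. Choose such functions $f_1,\dots,f_n$, $n\ge2$, without common zero. They define an invariant map $X\to\C P^{n-1}$, whose image is a finite union of smooth images of manifolds of dimension $\le3$. A generic linear subspace of complex codimension two misses this image. So two linear combinations of the $f_i$ have no common zero. After normalization they form the first column of a map $g_j:X\to\SU(2)$ with
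\[
g_j(hx)=g_j(x)\operatorname{diag}\bigl(\chi(h)^j,\chi(h)^{-j}\bigr).
\]
The flat connections $A_j=-dg_j\,g_j^{-1}$ on the trivial bundle are invariant under the trivial lift, and they form a Palais-Smale sequence. Their moment maps satisfy $|\mu_{A_j}|=cj$ with $c>0$. As this quantity is unchanged by $\cG^H$, no subsequence is even bounded in $L^2$ modulo $\cG^H$.
\end{proof}

\section{Proofs of Corollary 1 and Corollary 2}

\begin{proof}[Proof of Corollary \ref{c1}]
The first statement follows from Lemma~\ref{min} and Theorem~\ref{t3}. Let $G=\SU(2)$, and consider an orbit of odd codimension $k\ge5$. By the classification of transitive actions on spheres \cite{MS}, \cite{Bo}, the algebra $\fk$ has an ideal $\mathfrak{so}(k)$, or $\fg_2$ when $k=7$, that acts transitively on $S^{k-1}$. This ideal is simple of dimension greater than $3$, so $\lambda_*$ vanishes on it. An invariant $\su(2)$-valued 1-form on $S^{k-1}$ therefore has real components of constant length. They vanish, since the sphere has even dimension. Now use the last assertion of Theorem~\ref{t3}.
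\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Sufficiency is \cite[Theorem~1]{Ra}. By Theorem~\ref{t1}, for necessity it is enough to rule out an orbit $Hx$ of codimension $k\ge5$. Choose an orthogonal $H$-module $W$ that contains $N$ as a $K$-submodule, and regard $W$ as a subspace of $\mathfrak{so}(\R\oplus W)$ in the usual way. The trivial connection on $X\times(\R\oplus W)$ is a pair $(0,\phi_0)$ near the orbit, with $\phi_0$ constant.

Let $\alpha=f(|\nu|)\,d\nu$, where $\nu$ is the position vector in $N\subset W$ and $f\ne0$ is a bump function supported in $(0,1)$. This form is $K$-invariant and not flat. Let $\alpha_\rho$ be its pull-back under dilation by $1/\rho$. By \eqref{curv} the connections $(\alpha_\rho,\phi_0)$ have energy $O(\rho^{k-4})$, so they form a Palais-Smale sequence as $\rho\to0$. However,
\[
\rho^{3-\dim X}\int_{B_{2\rho}(x)}|F|^2\ge c/\rho .
\]
This gauge invariant quantity is bounded, uniformly in the radius, along any sequence that converges in $L^{1,2}_3$, by \cite[Lemmas~A.2 and~A.3]{Ra}.
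\end{proof}

\appendix
\section{Appendix: a cubic inequality in compact Lie algebras}

\begin{lemma}\label{cubic}
Let $\fg$ have an invariant inner product. For every $\eps>0$ there is a constant $C_\eps$ such that, for all $X_1,X_2,X_3\in\fg$,
\[
|\ip{X_1}{[X_2,X_3]}|\le\eps\sum_{i<l}|[X_i,X_l]|^2+\eps\sum_i|X_i|^2+C_\eps .
\]
\end{lemma}

\begin{proof}
The cubic polynomial $f(Y)=\ip{X_1}{[X_2,X_3]}$, $Y=(X_1,X_2,X_3)\in\fg^3$, has gradient $([X_2,X_3],[X_3,X_1],[X_1,X_2])$. By the gradient inequality of \L ojasiewicz \cite{Lo} there is $p>1$ such that $|f|\le C|\nabla f|^p$ near $0$. We may assume that $p<3/2$. By homogeneity,
\[
|f(Y)|\le C|\nabla f(Y)|^p\,|Y|^{3-2p}\le C\bigl(|\nabla f(Y)|^2+|Y|^2\bigr)^{(3-p)/2}
\]
on all of $\fg^3$. The last exponent is less than $1$, and the lemma follows.
\end{proof}

\end{document}
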